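\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathcal{D}}
\newcommand\Hol{\mathcal{O}}
\newcommand\Rel{\mathcal{R}}
\newcommand\DN{(\underline{DN})}
\newcommand\cs{\subset_{c}}
\DeclareMathOperator\id{id}

\begin{document}

\title[Uniqueness of sequence space representations]{Uniqueness of sequence space representations for Fr\'echet spaces with the properties $\DN$ and $(\Omega)$}
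\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a K\"othe space with the properties $\DN$ and $(\Omega)$ that is complemented in an arbitrary K\"othe space $G$. We prove that if $F$ or $G$ is isomorphic to its square, then the unit vector basis of $F$ is quasi-equivalent to a part of that of $G$. Hence the quasi-equivalence conjecture and Bessaga's conjecture hold for all stable nuclear Fr\'echet spaces with $\DN$ and $(\Omega)$, among them $\Hol(V\times\C)$ for every connected Stein manifold $V$. Without stability, the conclusion holds up to a factor $1+1/m$ in the multiplicities, for every $m$. The proof rests on a localization theorem for Banach-valued K\"othe spaces, which also classifies the test function spaces $\D_E$ in terms of their discrete spaces.
\end{abstract}
\maketitle

\section{Introduction}
Since the work of Valdivia \cite{Valdivia} and Vogt \cite{Vogt}, a standard way to study a Fr\'echet space of functions has been to identify it with a sequence space. Debrouwere and Neyt \cite{DN} did this for the generalized Schwartz spaces $\D_E$, and they used their representation $\D_E\cong E_d\widehat\otimes s$ to tell several of these spaces apart. Applications of this kind raise a basic question: how much of a sequence space representation is determined by the space it represents?

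A K\"othe matrix can be altered in three trivial ways: by permuting the coordinates, by rescaling them, and by passing to an equivalent system of weights. We write $A\simeq B$ if $A$ is obtained from $B$ in this manner, and $A\preceq B$ if some coordinates of $B$ may be deleted first. Two classical conjectures about nuclear K\"othe spaces read as follows.
\begin{itemize}
\item[(Q)] \emph{Quasi-equivalence conjecture.} If $\lambda^1(A)\cong\lambda^1(B)$, then $A\simeq B$.
\item[(B)] \emph{Bessaga's conjecture} \cite{Bessaga}. If $\lambda^1(A)$ is isomorphic to a complemented subspace of $\lambda^1(B)$, then $A\preceq B$.
\end{itemize}
Conjecture (Q) says that a nuclear Fr\'echet space has essentially at most one basis, and (B) implies (Q).

Dragilev \cite{Dragilev} proved (Q) for the holomorphic functions on the disc. Mityagin treated nuclear power series spaces \cite{M61} and, later, centers of Hilbert scales \cite{M71}. Crone and Robinson \cite{CR} and Kondakov \cite{Kondakov} settled (Q) for regular bases, whose coordinates are linearly ordered by growth. See \cite{DK} for (B) in regular spaces of class $(d_1)$. For general matrices one has weak quasi-equivalence \cite{KZ}: each coordinate of $A$ has a counterpart in $B$, but this correspondence need not be injective. Beyond the regular case, Zahariuta and his school studied two families described by two parameters per coordinate, the power K\"othe spaces of the first and second type \cite{Z75,Z96,CTZ,Chalov}. Their multirectangular invariants count the coordinates lying in a prescribed finite number of rectangles. To our knowledge, results with bounded multiplicities or under stability assumptions for the first type are due to Zahariuta (see \cite{Z96}), and we claim no novelty for that special case.

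In this article we treat all K\"othe spaces, nuclear or not, that have the linear topological invariants $\DN$ and $(\Omega)$. This class contains the spaces $\D_{L^p}$, both types of power K\"othe spaces, and each space of holomorphic functions on a connected Stein manifold that has a basis. Its matrices are in general not regular and involve infinitely many free parameters per coordinate. Call a space \emph{stable} if it is isomorphic to its square. Our main result (Theorem \ref{main}) concerns a space $\lambda^p(A)$ with $\DN$ and $(\Omega)$ that is complemented in a K\"othe space $\lambda^q(B)$, on which no condition is imposed. It states that:
\begin{itemize}
\item[$(i)$] For every $m\geq1$, the coordinates of $A$ can be split into $m+1$ parts such that deleting any one part leaves a matrix $A'\preceq B$.
\item[$(ii)$] If one of the two spaces is stable, then $A\preceq B$.
\end{itemize}
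Thus (Q) and (B) hold for every stable space in the class, and the isomorphic classification of these spaces reduces to the comparison of their matrices. For example, let $U\subseteq\C^n$ be any complete Reinhardt domain of holomorphy. Then every basis of $\Hol(U\times\C)$ is quasi-equivalent to the monomials. We have not been able to remove the stability assumption from $(ii)$. For non-stable spaces we prove only $(i)$.

The proof verifies the condition in Hall's marriage theorem, a tool brought into this subject by Mityagin \cite{M71}. We split the identity on a set of coordinates of $A$ into a part passing through nearby coordinates of $B$ and a remainder, and we control the remainder by a real-valued function on the coordinates. This scheme is borrowed from Bjerkevik's stability theorem for multiparameter persistence modules \cite{Bjerkevik}. There a linear function of finitely many parameters is used, and the resulting constant grows with their number. The new ingredient here is a nonlinear function, essentially the sum $\sum_k a_k(i)^{-1/\tau}$, which handles all weights at once and is compatible with rescaling (Lemma \ref{potential}).

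Section \ref{sect-prelim} fixes notation, and Section \ref{sect-class} gives a normal form for the matrices in our class. The main result and its consequences are stated in Section \ref{sect-stat}. The localization theorem and the proof of the main result occupy Section \ref{sect-loc}. In Section \ref{sect-iso} we return to the spaces $\D_E$.

\section{Preliminaries}\label{sect-prelim}
We put $\N=\{0,1,2,\dots\}$. Index sets are countable. The exponents $p,q$ range over $\{0\}\cup[1,\infty)$, and $\ell^0$ stands for $c_0$. We write $F\cs G$ if $F$ is isomorphic to a complemented subspace of $G$. Equivalently, there are continuous linear maps $T:F\to G$ and $S:G\to F$ with $ST=\id_F$.

A K\"othe matrix on $I$ is a family $A=(a_k(i))_{k\in\N,i\in I}$ with $0\leq a_k\leq a_{k+1}$ and $\sup_ka_k(i)>0$ for all $i$. For Banach spaces $X=(X_i)_{i\in I}$ we set
\[
\lambda^p(A;X)=\Big\{u\in\prod_{i\in I}X_i \ \Big|\ (a_k(i)\|u_i\|)_{i\in I}\in\ell^p(I),\ \forall k\in\N\Big\},
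\]
with the corresponding seminorms $\|\cdot\|_k$. If $X_i=\C$ for all $i$, this is the K\"othe space $\lambda^p(A)$. For $L\subseteq I$ we denote by $\pi_L$ the coordinate projection and by $A|_L$ the restricted matrix. The matrix $mA$ is obtained by repeating each coordinate $m$ times, so that $\lambda^p(mA)\cong\lambda^p(A)^m$.

For $\Rel\subseteq I\times J$ and $\Sigma\subseteq I$, let $\Rel(\Sigma)$ be the set of all $j$ such that $(i,j)\in\Rel$ for some $i\in\Sigma$.

\begin{definition}
Let $A$ and $B$ be K\"othe matrices on $I$ and $J$. A relation $\Rel\subseteq I\times J$ is \emph{uniform} if there are numbers $t_{ij}>0$ with the following property: for every $k$ there are $l$ and $C$ such that
\[
a_k(i)\leq Ct_{ij}b_l(j)\quad\text{and}\quad t_{ij}b_k(j)\leq Ca_l(i),\qquad (i,j)\in\Rel.
\]
We write $A\preceq B$ if there is an injection $I\to J$ with uniform graph, and $A\simeq B$ if there is a bijection with uniform graph.
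\end{definition}

Subsets, inverses and finite unions of uniform relations are uniform. Uniformity is not affected by rescaling coordinates or by passing to equivalent matrices, that is, to matrices defining equivalent systems of seminorms. Clearly, $A\preceq B$ implies $\lambda^p(A)\cs\lambda^p(B)$, and $A\simeq B$ implies $\lambda^p(A)\cong\lambda^p(B)$.

We use Hall's theorem in the following form \cite{Hall}: if $\Rel(\{i\})$ is finite for each $i$ and $|\Rel(\Sigma)|\geq|\Sigma|$ for each finite $\Sigma\subseteq I$, then $\Rel$ contains the graph of an injection $I\to J$. The next lemma is standard.

\begin{lemma}\label{comb}\mbox{}
\begin{itemize}
\item[$(i)$] If $A\preceq B$ and $B\preceq A$, then $A\simeq B$.
\item[$(ii)$] If $mA\preceq mB$ for some $m\geq1$, then $A\preceq B$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ At each point, the Cantor--Bernstein bijection agrees with the first injection or with the inverse of the second. Hence its graph is uniform.

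$(ii)$ Let $\Rel$ consist of the pairs $(i,j)$ such that the given injection sends a copy of $i$ to a copy of $j$. Then $\Rel$ is uniform, $|\Rel(\{i\})|\leq m$, and $m|\Sigma|\leq m|\Rel(\Sigma)|$ for finite $\Sigma$. Apply Hall's theorem.
\end{proof}

\section{K\"othe spaces with the properties $\DN$ and $(\Omega)$}\label{sect-class}
\subsection{Definition and examples}
Let $F$ be a Fr\'echet space with an increasing fundamental system of seminorms $\|\cdot\|_k$, and let $\|\cdot\|_k^*$ denote the dual norms. Then $F$ has $\DN$ if
\[
\exists k_0\ \forall k\ \exists n,\ \theta\in(0,1),\ C>0:\quad \|x\|_k\leq C\|x\|_{k_0}^{1-\theta}\|x\|_n^{\theta},\qquad x\in F,
\]
and $F$ has $(\Omega)$ if
\[
\forall k_0\ \exists k_1\ \forall k\ \exists\theta\in(0,1),\ C>0:\quad \|y\|^*_{k_1}\leq C(\|y\|^*_{k_0})^{1-\theta}(\|y\|^*_k)^{\theta},\qquad y\in F'.
\]
Both properties are isomorphic invariants and pass to complemented subspaces and finite products; see \cite[Chapter 29]{MV}.

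\begin{examples}\label{ex-class}
$(i)$ Suppose that $d\geq1$ is a function on $I$ and that $d/C_k\leq\log(a_{k+1}/a_k)\leq C_kd$ for all $k$, with constants $C_k\geq1$. By H\"older's inequality, $\lambda^p(A)$ has $\DN$ and $(\Omega)$. Within these bounds, all the quotients $a_{k+1}(i)/a_k(i)$ may be chosen independently of each other.

$(ii)$ Up to equivalence, $(i)$ covers the power series spaces, the spaces $\D_{L^p}\cong\ell^p\widehat\otimes s$, and the power K\"othe spaces of the first and second type. The latter are given, for $k\geq1$, by $\log a_k=(-1/k+k\mu)d$ with $0\leq\mu\leq1$, and by $\log a_k=(-1/k+\min\{k,\mu\})d$ with $\mu\geq1$. Here $\mu$ is a second function on $I$.

$(iii)$ For every connected Stein manifold $V$, the nuclear space $\Hol(V)$ has $\DN$ and $(\Omega)$; see \cite{Aytuna} and the references there.
\end{examples}

\subsection{Balanced weight systems}
\begin{definition}
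A sequence $\Phi=(\phi_k)_{k\in\N}$ of real functions on $I$ is a \emph{balanced weight system} with \emph{scale} $d:I\to[1,\infty)$ if there are constants $C_k\geq1$ such that
\begin{equation}\label{balanced}
\max\{1,d/C_k\}\leq\phi_{k+1}-\phi_k\leq C_kd,\qquad k\in\N.
\end{equation}
It is \emph{nuclear} if for each $k$ there is $l$ with $\sum_{i\in I}e^{\phi_k(i)-\phi_l(i)}<\infty$. We write $e^\Phi$ for the K\"othe matrix $(e^{\phi_k})_k$.
\end{definition}

Let $\Phi$ be balanced and nuclear. Then so is every subsequence of $\Phi$, with the same scale. The sets $\{d\leq t\}$ are finite, and by dominated convergence
\begin{equation}\label{small}
\lim_{l\to\infty}\sum_{i\in I}e^{\phi_k(i)-\phi_l(i)}=0,\qquad k\in\N.
\end{equation}
The next result shows that every space in our class is a Banach-valued K\"othe space over such a system. In the nuclear case, the scale plays the role of the associated exponent sequence of \cite{AKT}.

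\begin{proposition}\label{normal}
Let $\lambda^p(A)$ have $\DN$ and $(\Omega)$. There are a partition $(I_\nu)_{\nu\in I'}$ of $I$ and a balanced nuclear weight system $\Phi$ on $I'$ such that, after rescaling its coordinates, $A$ is equivalent to the matrix with entries $e^{\phi_k(\nu)}$ for $i\in I_\nu$. In particular,
\[
\lambda^p(A)\cong\lambda^1\big(e^\Phi;(\ell^p(I_\nu))_{\nu\in I'}\big).
\]
\end{proposition}
\begin{proof}
After discarding finitely many weights, $\DN$ holds with $k_0=0$. Then $\|\cdot\|_0$ is a norm, so we may rescale to get $a_0=1$. Put $f_k=\log a_k\geq0$. Let $k_1$ be the index that $(\Omega)$ assigns to $k_0=0$, and set $d=\lceil1+f_{k_1}\rceil$.

Applied to the coordinate functionals, $(\Omega)$ gives $\theta f_k\leq f_{k_1}+\log C$. Thus each $f_k$ is bounded by a multiple of $d$. Applied to the unit vectors, $\DN$ gives for each $k$ an index $n>k$ with
\[
f_n-f_k\geq(\theta^{-1}-1)f_k-\theta^{-1}\log C.
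\]
For $k\geq k_1$ we have $f_k\geq d-2$. Iterating, we find $k_1=n_0<n_1<\cdots$ and constants $c_k\geq1$ such that the functions $g_k=f_{n_{k+1}}-f_{n_k}+c_k$ satisfy
\[
\max\{1,d/C_k\}\leq g_k\leq C_kd
\]
for suitable integers $C_k\geq2$. After a second rescaling, $A$ is equivalent to the matrix $(\exp\sum_{l<k}g_l)_k$.

For an integer $n\geq1$, let $\kappa(n)\in\N$ be maximal with $\prod_{k<\kappa(n)}(C_kn)\leq e^{\sqrt n}$. Then $\kappa(n)\to\infty$. Define
\[
g_k'(i)=\begin{cases}\lceil g_k(i)\rceil,& k<\kappa(d(i)),\\ d(i),& k\geq\kappa(d(i)).\end{cases}
\]
For fixed $k$, the second case occurs only for finitely many values of $d(i)$, so $g_k'-g_k$ is bounded. Hence $\phi_k=\sum_{l<k}g_l'$ defines an equivalent matrix, and \eqref{balanced} holds.

Put two indices in the same class $I_\nu$ if $d$ and all $\phi_k$ agree at them. There are at most $e^{\sqrt n}$ classes with $d=n$. Consequently,
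\[
\sum_{\nu\in I'}e^{\phi_k(\nu)-\phi_{k+1}(\nu)}\leq\sum_{n\geq1}e^{\sqrt n-n/C_k}<\infty.
\]
So $\Phi$ is nuclear on $I'$. It follows that the $\ell^p$-sum and the $\ell^1$-sum over $\nu$ define the same Fr\'echet space, which gives the last assertion.
\end{proof}

\section{Statement of the main result and some consequences}\label{sect-stat}

\begin{theorem}\label{main}
Let $A$ and $B$ be K\"othe matrices on $I$ and $J$. Suppose that $\lambda^p(A)$ has $\DN$ and $(\Omega)$, and that $\lambda^p(A)\cs\lambda^q(B)$.
\begin{itemize}
\item[$(i)$] For every $m\geq1$, the set $I$ is a disjoint union of sets $L_0,\dots,L_m$ such that $A|_{I\setminus L_\rho}\preceq B$ for $\rho=0,\dots,m$. In particular, $mA\preceq(m+1)B$.
\item[$(ii)$] If $\lambda^p(A)$ or $\lambda^q(B)$ is stable, then $A\preceq B$.
\end{itemize}
\end{theorem}

We postpone the proof to Section \ref{sect-loc} and first derive the classification.

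\begin{corollary}\label{classification}
Let $\lambda^p(A)$ be stable and have $\DN$ and $(\Omega)$. For every K\"othe matrix $B$:
\begin{itemize}
\item[$(i)$] $\lambda^p(A)\cs\lambda^p(B)$ if and only if $A\preceq B$.
\item[$(ii)$] $\lambda^p(B)\cs\lambda^p(A)$ if and only if $B\preceq A$.
\item[$(iii)$] $\lambda^p(A)\cong\lambda^p(B)$ if and only if $A\simeq B$.
\end{itemize}
\end{corollary}
\begin{proof}
The first two statements follow from Theorem \ref{main}$(ii)$, because complemented subspaces inherit $\DN$ and $(\Omega)$. Lemma \ref{comb}$(i)$ then gives the third.
\end{proof}

Two basic sequences are \emph{quasi-equivalent} if they become equivalent after one of them is permuted and multiplied by non-zero scalars. By the Dynin--Mityagin theorem \cite[Theorem 28.12]{MV}, a basis $(x_i)$ of a nuclear Fr\'echet space identifies that space with $\lambda^1(A)$, where $a_k(i)=\|x_i\|_k$. Corollary \ref{classification} therefore yields (Q) and (B) in the following form.

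\begin{corollary}\label{bases}
Let $F$ be a stable nuclear Fr\'echet space with $\DN$ and $(\Omega)$, and let $(x_i)$ be a basis of $F$.
\begin{itemize}
\item[$(i)$] Every basis of $F$ is quasi-equivalent to $(x_i)$.
\item[$(ii)$] Every basis of a complemented subspace of $F$ is quasi-equivalent to a subsequence of $(x_i)$.
\item[$(iii)$] If $F\cs G$ for a nuclear Fr\'echet space $G$ with a basis $(y_j)$, then $(x_i)$ is quasi-equivalent to a subsequence of $(y_j)$.
\end{itemize}
\end{corollary}

Stability itself can be read off from the matrix, and it follows from a formally weaker condition.

\begin{corollary}\label{cube}
Let $F=\lambda^p(A)$ have $\DN$ and $(\Omega)$. If $F^{n+1}\cs F^n$ for some $n\geq1$, then $2A\simeq A$. In particular, $F$ is stable.
\end{corollary}
\begin{proof}
Iteration gives $F^{4n}\cs F^n$. By Theorem \ref{main}$(i)$ with $m=1$, we get $4nA\preceq2nA$. Now apply both parts of Lemma \ref{comb}.
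\end{proof}

\begin{examples}
$(i)$ Let $V$ be a connected Stein manifold and let $W$ be $\C$ or the unit disc. The map
\[
(f_0,f_1)\mapsto f_0(z,w^2)+wf_1(z,w^2)
\]
is an isomorphism of $\Hol(V\times W)^2$ onto $\Hol(V\times W)$. Hence any two bases of $\Hol(V\times W)$ are quasi-equivalent. If $V$ is a complete Reinhardt domain of holomorphy, the monomials form a basis, and all of Corollary \ref{bases} applies to it.

$(ii)$ Let $V$ be any connected Stein manifold, and let $(x_i)$ and $(y_j)$ be bases of $\Hol(V)$. For each $m\geq1$, Theorem \ref{main}$(i)$ splits $(x_i)$ into $m+1$ parts such that the union of any $m$ of them is quasi-equivalent to a subsequence of $(y_j)$.

$(iii)$ Corollary \ref{classification} applies to every stable power K\"othe space of the first or second type, without a nuclearity or Montel assumption.
\end{examples}

\section{The localization of complemented subspaces}\label{sect-loc}
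\subsection{A monotone function on weight sequences}
Fix numbers $D_k\geq1$, $k\in\N$. We call a real sequence $x=(x_k)_{k\in\N}$ \emph{admissible} if
\[
1/D_k\leq x_{k+1}-x_k\leq D_k\quad(k\in\N)\qquad\text{and}\qquad\sum_ke^{-x_k}<\infty.
\]
In the next lemma, \eqref{step} will come from the continuity of the operators involved. Condition \eqref{drop} will express that they pass through a distant coordinate. It is essential that $K_1$ and $K_2$ do not depend on $(D_k)$.

\begin{lemma}\label{potential}
There are $W>0$ and integers $K_1<K_2<K_3<\cdots$, with $K_1=3$ and $K_2=5$, such that the function
\[
Z(x)=We^{-x_3}+\sum_{k\in\N}e^{-x_k}
\]
has the following property. If $x$ and $y$ are admissible and satisfy
\begin{align}
y_k&\leq x_{k+2}\quad\text{for all }k\in\N,\label{step}\\
y_{K_{r+1}-1}&\leq x_{K_r}\quad\text{for some }r\geq1,\label{drop}
\end{align}
then $Z(y)\geq Z(x)$.
\end{lemma}
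\begin{proof}
Set
\[
\eta_k=e^{-(D_0+\dots+D_{k-1})}(1-e^{-1/D_k}),\qquad W=2/\eta_3.
\]
For $r\geq2$, choose $K_{r+1}$ recursively so that $(K_{r+1}-K_r)\eta_{K_r}\geq W+2$.

Adding the same constant to $x$ and $y$, we may assume that $x_0=0$. Then $e^{-x_k}\leq1$ and
\[
e^{-x_k}-e^{-x_{k+1}}\geq e^{-x_k}(1-e^{-1/D_k})\geq\eta_k
\]
for all $k$. Moreover,
\begin{equation}\label{difference}
Z(y)-Z(x)\geq W(e^{-y_3}-e^{-x_3})+\sum_{k\in\N}(e^{-y_k}-e^{-x_{k+2}})-2,
\end{equation}
and every term of the series is non-negative by \eqref{step}.

Suppose that \eqref{drop} holds with $r=1$. Then $y_3\leq y_4-1/D_3\leq x_3-1/D_3$, so
\[
e^{-y_3}-e^{-x_3}\geq e^{-x_3}(e^{1/D_3}-1)\geq\eta_3.
\]
The right-hand side of \eqref{difference} is thus at least $W\eta_3-2=0$.

Suppose that \eqref{drop} holds with $r\geq2$. For $K_r\leq k<K_{r+1}$ we have $y_k\leq x_{K_r}$ and $x_{k+2}\geq x_{K_r+1}$. So each of these terms of the series is at least $\eta_{K_r}$. The right-hand side of \eqref{difference} is then at least $-W+(K_{r+1}-K_r)\eta_{K_r}-2\geq0$.
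\end{proof}

\subsection{The localization theorem}
We now show that a group of coordinates of comparable scale can be recovered from the nearby coordinates of the ambient space alone.

\begin{theorem}\label{localization}
Let $\Phi$ be a balanced nuclear weight system on $I$ with scale $d$, and let $B$ be a K\"othe matrix on $J$. Let $X=(X_i)_{i\in I}$ and $Y=(Y_j)_{j\in J}$ be families of Banach spaces such that
\[
F=\lambda^1(e^\Phi;X)\cs G=\lambda^q(B;Y).
\]
Then there are $M>1$ and $\delta:J\to[0,\infty)$ such that, for every $H\geq1$, there is a relation $\Rel\subseteq I\times J$ that is uniform for $e^\Phi$ and $B$ and has the following property. If $\tau>0$, $\Sigma\subseteq\{i\in I\mid\tau\leq d(i)\leq H\tau\}$ and
\begin{equation}\label{N}
N=\{j\in\Rel(\Sigma)\mid\tau/M<\delta(j)\leq MH\tau\},
\end{equation}
then $\bigoplus_{i\in\Sigma}X_i\cs\pi_NG$.
\end{theorem}
\begin{proof}
Fix continuous linear maps $T:F\to G$ and $S:G\to F$ with $ST=\id_F$. We regard each $X_i$ as a subspace of $F$.

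\emph{Step 1: Normalization.} After discarding finitely many weights of $B$, we have $\|Sv\|_0\leq C\|v\|_0$ for all $v\in G$. Since $\|\cdot\|_0$ is a norm on $F$, the map $S$ vanishes on the vectors supported by $\{j\mid b_0(j)=0\}$. We may therefore remove these indices from $J$, setting $\delta(j)=0$ for them. Multiplying $b_k$ by $2^k$, we arrange that $0<2b_k\leq b_{k+1}$. In both spaces, constants in continuity estimates can now be absorbed by raising the index of the seminorm.

Put $n_0=0$. Given $n_k$, use \eqref{small} to choose first $l>n_k$ and then $n_{k+1}>l$ such that
\begin{align*}
\|Tu\|_{n_k}&\leq\|u\|_l\quad(u\in F),&\sum_{i\in I}e^{\phi_{n_k}(i)-\phi_l(i)}&\leq2^{-k-3},\\
\|Sv\|_l&\leq\|v\|_{n_{k+1}}\quad(v\in G),&\sum_{i\in I}e^{\phi_l(i)-\phi_{n_{k+1}}(i)}&\leq2^{-k-3}.
\end{align*}
Let $\omega_k=e^{\phi_{n_k}-\phi_l}+e^{\phi_l-\phi_{n_{k+1}}}$. From now on we write $\phi_k$ and $b_k$ for $\phi_{n_k}$ and $b_{n_k}$. Then $\sum_{k,i}\omega_k(i)\leq1/2$, and
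\begin{equation}\label{TS}
\|Tu\|_k\leq\omega_k(i)e^{\phi_{k+1}(i)}\|u\|,\qquad\|(Sv)_i\|\leq\omega_k(i)e^{-\phi_k(i)}\|v\|_{k+1}
\end{equation}
for all $k\in\N$, $i\in I$, $u\in X_i$ and $v\in G$. Let $C_k$ be constants as in \eqref{balanced} for the new system, and put
\[
\psi_k=\log b_k,\qquad\delta=\psi_5-\psi_1,\qquad M=2(C_0+\dots+C_5).
\]

\emph{Step 2: The relation.} For $i\in I$ and $j\in J$ define
\[
\alpha(i,j)=\inf_k\big(\phi_{k+1}(i)-\psi_k(j)\big),\qquad\beta(j,i)=\inf_k\big(\psi_{k+1}(j)-\phi_k(i)\big).
\]
These numbers lie in $[-\infty,\infty)$, and for all $k$
\begin{equation}\label{ab}
\psi_k(j)+\alpha(i,j)\leq\phi_{k+1}(i),\qquad\phi_k(i)+\beta(j,i)\leq\psi_{k+1}(j).
\end{equation}
Given $H\geq1$, take $Z$ and $(K_r)$ from Lemma \ref{potential} for $D_k=HC_k$. Let $\Rel$ consist of all $(i,j)$ with
\begin{equation}\label{near}
\phi_{K_r}(i)\leq\psi_{K_{r+1}}(j)+\alpha(i,j)\qquad\text{for all }r\geq1.
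\end{equation}
By \eqref{ab} and \eqref{near}, $\Rel$ is uniform with $t_{ij}=e^{\alpha(i,j)}$. For $(i,j)\in\Rel$, we subtract $\psi_1(j)+\alpha(i,j)\leq\phi_2(i)$ from \eqref{near} with $r=1$ and obtain
\begin{equation}\label{lower}
\delta(j)\geq\phi_3(i)-\phi_2(i)\geq d(i)/C_2>d(i)/M.
\end{equation}

\emph{Step 3: Passing through a distant coordinate.} Let $\tau$, $\Sigma$ and $N$ be as in the statement. The set $\Sigma$ is finite. For $i\in\Sigma$, the sequence $(\phi_k(i)/\tau)_k$ is admissible by \eqref{balanced}; the series converges because the increments are at least $1/\tau$. Define
\[
w(i)=Z\big((\phi_k(i)/\tau)_k\big)^{-\tau}.
\]
We claim that
\begin{equation}\label{claim}
e^{\alpha(i,j)+\beta(j,i')}\leq\frac{w(i)}{w(i')},\qquad i,i'\in\Sigma,\quad j\in J\setminus N.
\end{equation}
We may assume that $\gamma=\alpha(i,j)+\beta(j,i')$ is finite. Consider the admissible sequences
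\[
x_k=\phi_k(i)/\tau,\qquad y_k=(\phi_k(i')+\gamma)/\tau.
\]
By \eqref{ab},
\begin{equation}\label{through}
\tau y_k\leq\psi_{k+1}(j)+\alpha(i,j)\leq\tau x_{k+2},\qquad k\in\N,
\end{equation}
which is \eqref{step}. Since $j\notin N$, it follows from \eqref{lower} that $(i,j)\notin\Rel$ or $\delta(j)>MH\tau$.

In the first case, \eqref{near} fails for some $r$. The first inequality of \eqref{through}, with $k=K_{r+1}-1$, then gives \eqref{drop}. In the second case, \eqref{through} yields
\[
\tau y_0\leq\psi_1(j)+\alpha(i,j)=\psi_5(j)+\alpha(i,j)-\delta(j)\leq\tau x_6-MH\tau.
\]
Hence
\[
y_4\leq x_3+(C_0+C_1+C_2+C_3)H+(C_3+C_4+C_5)H-MH\leq x_3,
\]
which is \eqref{drop} with $r=1$. In both cases, Lemma \ref{potential} shows that $Z(y)\geq Z(x)$. As $Z(x)=w(i)^{-1/\tau}$ and $Z(y)=e^{-\gamma/\tau}w(i')^{-1/\tau}$, this proves \eqref{claim}.

\emph{Step 4: Conclusion.} Give $X_\Sigma=\bigoplus_{i\in\Sigma}X_i$ the norm $\sum_iw(i)\|u_i\|$. On this Banach space,
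\[
\id=\pi_\Sigma S\pi_NT+R,\qquad\text{where }R=\pi_\Sigma S\pi_{J\setminus N}T.
\]
Fix $i,i'\in\Sigma$. By \eqref{claim}, we can write $J\setminus N$ as a disjoint union of sets $J_{kl}$, $k,l\in\N$, such that
\[
e^{\phi_{k+1}(i)-\phi_l(i')}\,\frac{b_{l+1}(j)}{b_k(j)}\leq\frac{2w(i)}{w(i')},\qquad j\in J_{kl}.
\]
For $u\in X_i$ and non-empty $J_{kl}$, the estimates \eqref{TS} give
\begin{align*}
\|(S\pi_{J_{kl}}Tu)_{i'}\|&\leq\omega_l(i')e^{-\phi_l(i')}\sup_{j\in J_{kl}}\frac{b_{l+1}(j)}{b_k(j)}\,\|Tu\|_k\\
&\leq2\omega_k(i)\omega_l(i')\frac{w(i)}{w(i')}\|u\|.
\end{align*}
The series $\sum_{k,l}\pi_{J_{kl}}Tu$ converges to $\pi_{J\setminus N}Tu$ in $G$. Summing first over $k,l$ and then over $i'$, we find
\[
\sum_{i'\in\Sigma}w(i')\|(Ru)_{i'}\|\leq2\cdot\tfrac12\cdot\tfrac12\,w(i)\|u\|,\qquad u\in X_i.
\]
Thus $\|R\|\leq1/2$, and $\pi_\Sigma S\pi_NT$ is invertible on $X_\Sigma$. Therefore $\pi_NT:X_\Sigma\to\pi_NG$ has a continuous linear left inverse.
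\end{proof}

It remains to turn these local embeddings into an injection of index sets.

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ Take $\Phi$ and $(I_\nu)_{\nu\in I'}$ from Proposition \ref{normal}. Apply Theorem \ref{localization} on $I'$ with $X_\nu=\ell^p(I_\nu)$ and $Y_j=\C$. This provides $M$ and $\delta$. Let $\Rel$ be the relation belonging to $H=M^{2m}$. Then
\[
\widetilde\Rel=\bigcup_{(\nu,j)\in\Rel}I_\nu\times\{j\}
\]
is uniform for $A$ and $B$.

Fix $\tau>0$, and let $\Sigma_\tau=\{\nu\in I'\mid\tau\leq d(\nu)<H\tau\}$, a finite set. We construct an injection
\begin{equation}\label{slab}
\bigcup_{\nu\in\Sigma_\tau}I_\nu\longrightarrow\{j\in J\mid\tau/M<\delta(j)\leq MH\tau\}
\end{equation}
with graph in $\widetilde\Rel$. For $\nu\in\Sigma_\tau$, let $N_\nu$ be the set \eqref{N} for $\Sigma=\{\nu\}$. Let $\Sigma^0$ consist of those $\nu\in\Sigma_\tau$ for which $N_\nu$ is finite. Comparing dimensions in Theorem \ref{localization}, we get
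\[
\sum_{\nu\in\Sigma}|I_\nu|\leq\Big|\bigcup_{\nu\in\Sigma}N_\nu\Big|,\qquad\Sigma\subseteq\Sigma^0.
\]
By Hall's theorem, the finite set $\bigcup_{\nu\in\Sigma^0}I_\nu$ has an injection that maps each $I_\nu$ into $N_\nu$. The remaining indices are countable in number, and each belongs to some $I_\nu$ with $N_\nu$ infinite. We assign unused values in $N_\nu$ to them one at a time. This gives \eqref{slab}.

For $\rho=0,\dots,m$, let $L_\rho$ be the union of all $I_\nu$ such that $M^{2n}\leq d(\nu)<M^{2n+2}$ for some $n\equiv\rho\pmod{m+1}$. Then $I\setminus L_\rho$ is the disjoint union of the domains of \eqref{slab} for $\tau=M^{2n+2}$, where $n\in\Z$ and $n\equiv\rho\pmod{m+1}$. Consecutive values of $\tau$ have ratio $M^2H$, so the intervals $(\tau/M,MH\tau]$ are pairwise disjoint. The maps \eqref{slab} therefore combine to an injection $\sigma_\rho:I\setminus L_\rho\to J$ with graph in $\widetilde\Rel$. Hence $A|_{I\setminus L_\rho}\preceq B$.

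Each $i\in I$ lies in the domain of exactly $m$ of the maps $\sigma_\rho$. Sending the $m$ copies of $i$ to the corresponding pairs $(\sigma_\rho(i),\rho)$ shows that $mA\preceq(m+1)B$.

$(ii)$ If either space is stable, then $\lambda^p(2A)\cs\lambda^q(B)$. Part $(i)$, applied to $2A$ with $m=1$, gives $2A\preceq2B$. By Lemma \ref{comb}$(ii)$, $A\preceq B$.
\end{proof}

\begin{remark}
The integers $K_r$, $r\geq3$, depend on $H$ and hence on $m$. For this reason one cannot let $m\to\infty$ in Theorem \ref{main}$(i)$. The argument does not decide whether $A\preceq B$ when neither space is stable.
\end{remark}

\section{The isomorphic structure of the spaces $\D_E$}\label{sect-iso}
Let $E$ be a translation-modulation invariant Banach space of distributions on $\mathbb{R}^n$, or the dual of one, in the sense of \cite[Definition 3.1]{DN}. The space $\D_E$ consists of the tempered distributions all of whose derivatives belong to $E$. By \cite[Theorem 4.1]{DN}, $\D_E\cong s(E_d)$, where $E_d$ is the discrete Banach space attached to $E$. Here $s(X)\cong X\widehat\otimes s$ is the space of rapidly decreasing sequences in a Banach space $X$.

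In \cite[Corollary 6.3]{DN}, spaces $s(X)$ are compared under the hypothesis that $X$ is isomorphic to $c_0(X)$ or to some $\ell^p(X)$. The simplest case of Theorem \ref{localization}, that of a single coordinate, gives a criterion that needs no such hypothesis.

\begin{proposition}
Let $E_1$ and $E_2$ be spaces as above, and put $X=(E_1)_d$ and $Y=(E_2)_d$.
\begin{itemize}
\item[$(i)$] $\D_{E_1}\cs\D_{E_2}$ if and only if $X\cs Y^m$ for some $m\geq1$.
\item[$(ii)$] $\D_{E_1}\cong\D_{E_2}$ if and only if $X\cs Y^m$ and $Y\cs X^m$ for some $m\geq1$.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$ The weights $\phi_k(i)=k\log(i+3)$, $i\in\N$, form a balanced nuclear system with scale $d(i)=\log(i+3)$. They define both $s(X)$ and $s(Y)$.

Suppose that $s(X)\cs s(Y)$. Apply Theorem \ref{localization} with $H=1$, $\tau=\log3$ and $\Sigma=\{0\}$. By uniformity, there is $l$ such that, for $j\in\Rel(\{0\})$, the numbers $t_{0j}(j+3)^l$ are bounded away from zero and the numbers $t_{0j}(j+3)^{l+1}$ are bounded above. So $N$ is finite, and $X\cs Y^{|N|}$. Conversely, $X\cs Y^m$ implies $s(X)\cs s(Y)^m\cong s(Y)$.

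$(ii)$ Necessity follows from $(i)$. For sufficiency, $(i)$ shows that the stable spaces $F=s(X)$ and $G=s(Y)$ are complemented in each other. We conclude by Pe\l czy\'nski's decomposition argument. If $F\cong G\times L$, then $F\cong G\times G\times L\cong G\times F$. By symmetry, $G\cong F\times G$, and so $F\cong G$.
\end{proof}

\begin{thebibliography}{99}\bibitem{Aytuna} A.~Aytuna, \emph{Tameness in Fr\'echet spaces of analytic functions}, Studia Math. \textbf{232} (2016); arXiv:1603.01835.

\bibitem{AKT} A.~Aytuna, J.~Krone, T.~Terzio\u{g}lu, \emph{Complemented infinite type power series subspaces of nuclear Fr\'echet spaces}, Math. Ann. \textbf{283} (1989), 193--202.

\bibitem{Bessaga} C.~Bessaga, \emph{Some remarks on Dragilev's theorem}, Studia Math. \textbf{31} (1968), 307--318.

\bibitem{Bjerkevik} H.~B.~Bjerkevik, \emph{On the stability of interval decomposable persistence modules}, Discrete Comput. Geom. \textbf{66} (2021), 92--121; arXiv:1609.02086.

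\bibitem{Chalov} P.~A.~Chalov, \emph{Multirectangular characteristics for K\"othe power spaces of the second kind}, Sb. Math. \textbf{199} (2008), 459--475.

\bibitem{CTZ} P.~Chalov, T.~Terzio\u{g}lu, V.~Zahariuta, \emph{Multirectangular invariants for power K\"othe spaces}, J. Math. Anal. Appl. \textbf{297} (2004), 673--695.

\bibitem{CR} L.~Crone, W.~B.~Robinson, \emph{Every nuclear Fr\'echet space with a regular basis has the quasi-equivalence property}, Studia Math. \textbf{52} (1975), 203--207.

\bibitem{DN} A.~Debrouwere, L.~Neyt, \emph{Sequence space representations for translation-modulation invariant function and distribution spaces}, J. Fourier Anal. Appl. \textbf{28} (2022); arXiv:2111.00334.

\bibitem{Dragilev} M.~M.~Dragilev, \emph{Canonical form of a basis for the space of analytic functions} (Russian), Uspekhi Mat. Nauk \textbf{15} (1960), no.~2, 181--188.

\bibitem{DK} A.~K.~Dronov, V.~M.~Kaplitskii, \emph{On the existence of a basis in a complemented subspace of a nuclear K\"othe space from class $(d_1)$}, Sb. Math. \textbf{209} (2018), 1463--1481.

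\bibitem{Hall} M.~Hall, Jr., \emph{Distinct representatives of subsets}, Bull. Amer. Math. Soc. \textbf{54} (1948), 922--926.

\bibitem{Kondakov} V.~P.~Kondakov, \emph{On the quasi-equivalence of regular bases in K\"othe spaces} (Russian), Mat. Anal. i Prilozhen. \textbf{5} (1974), 210--213.

\bibitem{KZ} V.~P.~Kondakov, V.~P.~Zahariuta, \emph{On weak equivalence of bases in K\"othe spaces} (Russian), Izv. Severo-Kavkaz. Nauchn. Tsentra Vyssh. Shkoly (1982), no.~4.

\bibitem{MV} R.~Meise, D.~Vogt, \emph{Introduction to Functional Analysis}, Clarendon Press, Oxford, 1997.

\bibitem{M61} B.~S.~Mityagin, \emph{Approximate dimension and bases in nuclear spaces}, Russian Math. Surveys \textbf{16} (1961), no.~4, 59--127.

\bibitem{M71} B.~S.~Mityagin, \emph{Equivalence of bases in Hilbert scales} (Russian), Studia Math. \textbf{37} (1971), 111--137.

\bibitem{Valdivia} M.~Valdivia, \emph{Topics in Locally Convex Spaces}, North-Holland, Amsterdam, 1982.

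\bibitem{Vogt} D.~Vogt, \emph{Sequence space representations of spaces of test functions and distributions}, in: Functional Analysis, Holomorphy, and Approximation Theory, Lecture Notes in Pure and Appl. Math. \textbf{83}, Dekker, New York, 1983, 405--443.

\bibitem{Z75} V.~P.~Zahariuta, \emph{On the isomorphism and quasiequivalence of bases for K\"othe power spaces} (Russian), Dokl. Akad. Nauk SSSR \textbf{221} (1975), 772--774.

\bibitem{Z96} V.~P.~Zahariuta, \emph{Linear topological invariants and their applications to isomorphic classification of generalized power spaces}, Turkish J. Math. \textbf{20} (1996), 237--289.

\end{thebibliography}

\end{document}
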